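\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\title{\textbf{Classification of singular solutions of the boundary Yamabe equation with scalar curvature of either sign}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all conformal metrics on the punctured half-space with constant scalar curvature $n(n-1)K$ and constant boundary mean curvature $c$, for all $n\ge3$, $c\ge0$ and $K>-c^2$. The cylindrical profile of a singular solution is stationary or periodic, and there is exactly one translation orbit at each admissible value of the Hamiltonian. The case $K=0$ is a recent theorem of Jin, Liao and Xiong and of Bogo. We prove a weighted estimate for the linearized equation and convert it into a closing lemma. The classification then follows by continuation from Fowler's ordinary differential equation.
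\end{abstract}

\section{Introduction}

The singular solutions of the Yamabe equation on $\R^n\setminus\{0\}$ are radial, so they can be read off from a phase portrait \cite{CGS,Fowler}. When the singularity lies on the boundary of a half-space, symmetry leaves two variables. This paper treats that problem when both the equation and the boundary condition have critical nonlinearities.

Let $n\ge3$, write $X=(X',X_n)$, and put
\[
\alpha=\frac{n-2}2,\qquad \beta=\frac n2 .
\]
We study positive solutions $U\in C^2(\overline{\R^n_+}\setminus\{0\})$ of
\begin{equation}\label{eq:half}
\begin{cases}
-\Delta U=\alpha\beta K\,U^{\frac{n+2}{n-2}}&\text{in }\R^n_+,\\
-\partial_{n}U=\alpha c\,U^{\frac n{n-2}}&\text{on }\partial\R^n_+\setminus\{0\}.
\end{cases}
\end{equation}
The metric $U^{4/(n-2)}|\mathrm dX|^2$ then has scalar curvature $n(n-1)K$ and boundary mean curvature $c$. This is the flat model of the boundary Yamabe problem in the form studied by Escobar \cite{Escobar} and Han--Li \cite{HanLi}. We assume that
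\begin{equation}\label{eq:range}
c\ge0,\qquad K+c^2>0.
\end{equation}
For $c\ge0$, the second condition says that the space form of curvature $K$ contains a geodesic ball with boundary mean curvature $c$. Multiplying $U$ by a constant, we normalize
\[
K=1-c^2,\qquad c\in[0,\infty).
\]
Thus the scalar curvature is positive for $c<1$, zero for $c=1$, and negative for $c>1$.

If $U$ is bounded near $0$, it extends to a smooth positive solution on $\overline{\R^n_+}$. By the Liouville theorems of Li--Zhu \cite{LiZhu} and Chipot--Shafrir--Fila \cite{CSF}, every such solution is a \emph{bubble},
\begin{equation}\label{eq:bubble}
U(X)=\left(\frac{2\lambda}{|X'-a|^2+(X_n+c\lambda)^2+K\lambda^2}\right)^{\alpha},
\qquad \lambda>0,\ a\in\R^{n-1}.
\end{equation}

To describe the other solutions, set
\[
t=-\log|X|,\qquad x=\cos\theta=X_n/|X|,\qquad U(X)=|X|^{-\alpha}v(t,x).
\]
Functions of $x\in[0,1]$ are regarded as axially symmetric functions on $\mathbb S^{n-1}_+$, whose equator is $x=0$. On such functions the Laplacian and, up to a constant, the measure are
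\[
\Delta_S=(1-x^2)\partial_x^2-(n-1)x\partial_x,\qquad \mathrm dm=(1-x^2)^{\frac{n-3}2}\dd x.
\]
For axially symmetric $U$, equation \eqref{eq:half} becomes
\begin{equation}\label{eq:cyl}
\begin{cases}
v_{tt}+\Delta_Sv-\alpha^2v+\alpha\beta Kv^{1+2/\alpha}=0&\text{in }\R\times\mathbb S^{n-1}_+,\\
-v_x=\alpha c\,v^{1+1/\alpha}&\text{at }x=0,
\end{cases}
\end{equation}
which conserves the Hamiltonian
\begin{equation}\label{eq:H}
\cH(v)=\frac12\int\bigl(v_t^2-v_\theta^2-\alpha^2v^2+\alpha^2Kv^{n/\alpha}\bigr)\dd m
+\frac{\alpha^2c}{n-1}\,v(t,0)^{(n-1)/\alpha}.
\end{equation}
The axial bubbles are the translates of $(\cosh t+cx)^{-\alpha}$, and their energy is zero. Lemma~\ref{lem:stationary} will show that \eqref{eq:cyl} has exactly one positive stationary solution $v_c(x)$. Its energy $H_c$ is negative, and the linearized angular operator at $v_c$ has exactly one negative eigenvalue $-\kappa_c^2$, where $\kappa_c>0$.

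\begin{theorem}\label{thm:main}
Let $n\ge3$, $c\ge0$ and $K=1-c^2$. The energies of the positive bounded solutions of \eqref{eq:cyl} form the interval $[H_c,0]$. The only such solution with energy $H_c$ is $v_c$, and those with energy $0$ are the axial bubbles. For $H_c<H<0$, those with energy $H$ are the translates of one nonstationary periodic solution $v_H$.

Let $T=T(c,H)$ be the least period of $v_H$. After a translation, $v_H$ is even in $t$ and
\[
\partial_tv_H<0\qquad\text{on }(0,T/2)\times[0,1].
\]
The pair $(T,v_H(T\,\cdot,\cdot))$ is real analytic in $(c,H)$, with values in $\R\times C^j$ for every $j$. For fixed $c$, smoothly on compact sets,
\[
\begin{aligned}
&T\to2\pi/\kappa_c,&&v_H\to v_c&&\text{as }H\downarrow H_c,\\
&T\to\infty,&&v_H\to(\cosh t+cx)^{-\alpha}&&\text{as }H\uparrow0.
\end{aligned}
\]
\end{theorem}

No symmetry or growth assumption is needed on the half-space.

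\begin{theorem}\label{thm:half}
Let $n\ge3$, $c\ge0$ and $K=1-c^2$. Every positive solution of \eqref{eq:half} is a bubble \eqref{eq:bubble}, the homogeneous solution $|X|^{-\alpha}v_c(X_n/|X|)$, or a Fowler solution
\[
|X|^{-\alpha}v_H\bigl(t_0-\log|X|,\;X_n/|X|\bigr),
\]
with a unique $H\in(H_c,0)$ and a unique $t_0$ modulo $T(c,H)$.
\end{theorem}

For $c=0$ these statements reduce, by reflection, to the classical results \cite{CGS,Fowler}. The closest earlier work concerns $K=0$. In that case Caffarelli--Jin--Sire--Xiong \cite{CJSX} proved axial symmetry and the critical growth bounds. The classification was obtained by Jin--Liao--Xiong \cite[Theorem~1.1]{JLX} and, concurrently, by Bogo \cite{Bogo}. The scalar-flat problem is the fractional Yamabe equation of order $1/2$ on the boundary. The classification has since been extended to orders in $(0,1)$ by Jin--Liao--Xiong (see \cite[Theorem~B]{ADKRWY}), to integer orders by K\"onig \cite{Konig}, and to all orders by Andrade--DelaTorre--K\"onig--Ratzkin--Wei--Yang \cite{ADKRWY}. When $K\ne0$ the Dirichlet-to-Neumann map of \eqref{eq:half} is nonlinear, so these results do not apply.

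Two difficulties arise when $K\neq0$. For $K>0$ and large $n$, the gap between the first two eigenvalues of the linearized angular operator moves with $t$ by much more than its width. For $K<0$ and large $c$, that operator has a large positive potential which almost cancels a large Robin coefficient. The cancellation is visible in the linearized equation, but it is much harder to use for the difference of two solutions, on which \cite{JLX} and \cite{Bogo} rely.

We therefore estimate only the linearized equation. We use a version of the indefinite quadratic form in \cite[Lemma~A.1]{JLX}. For $K\ge0$ its frequency follows the principal eigenvalue. For $K<0$ we replace the principal eigenfunction by an explicit function modelled on the bubble, and control the error with a barrier. The resulting nondegeneracy gives a closing lemma in the spirit of Anosov's (see \cite{KH}): recurrent solutions can be approximated by periodic ones with any nearby values of $c$ and $H$. Consequently the structure of an energy level does not change with $(c,H)$, and it can be computed at $c=0$. For $c=1$ this gives another proof of \cite[Theorem~1.1]{JLX}.

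\begin{remark}
Among nonnegative mean curvatures, \eqref{eq:range} is the whole range in which bubbles exist. Bubbles also exist when $K>0$ and $c<0$. Our estimates use the sign of $c$, and we leave that case open.
\end{remark}

Section~\ref{sec:linear} contains the reduction to the cylinder, the pointwise estimates and the linear theory. Section~\ref{sec:global} contains the closing lemma and the proofs of the two theorems.

\section{A priori estimates and the linearized equation}\label{sec:linear}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathrm dm)$, and set $B=\beta(\beta+1)$.

\subsection{Symmetry and critical growth}

The first lemma uses the method of moving spheres \cite{LiZhu,CJSX}.

\begin{lemma}\label{lem:symmetry}
If a positive solution $U$ of \eqref{eq:half} is not a bubble, then it is axially symmetric and nonincreasing in $|X'|$, and $|X|^\alpha U$ is bounded.
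\end{lemma}

\begin{proof}
The function $U$ is unbounded near $0$. Its even extension is a weak solution of
\[
-\Delta U=\alpha\beta KU^{1+2/\alpha}+2\alpha c\,U^{1+1/\alpha}\delta_{\{X_n=0\}}\qquad\text{in }\R^n\setminus\{0\}.
\]
Let $Y\in\overline{\R^n_+}\setminus\{0\}$. Put $d=|Y|$ if $Y_n=0$, and $d=Y_n$ otherwise. For $\lambda<d$ let $U_\lambda$ be the Kelvin transform of $U$ in $\partial B_\lambda(Y)$. Away from $Y$ and the image of $0$, it is a positive supersolution of the same equation in $B_\lambda(Y)$. When $Y_n>0$ this uses $c\ge0$.

The function $w=(U-U_\lambda)_+$ is bounded in $B_\lambda(Y)$ and vanishes on the sphere. Since points have zero capacity, we may test with $w$ and obtain
\[
\int|\nabla w|^2\le C\int w^2+C\int_{\{X_n=0\}}w^2,
\]
with $C$ controlled by $\sup_{B_\lambda(Y)}U$. By the trace and Sobolev inequalities, $w=0$ whenever $\{w>0\}$ has small measure. In particular $w=0$ for small $\lambda$. If $w=0$ at some $\lambda<d$, then $U_\lambda\not\equiv U$, because $U_\lambda$ is unbounded in the ball. The strong maximum principle gives $U_\lambda>U$ almost everywhere in the ball, so $w=0$ for nearby radii too. Hence $U\le U_\lambda$ in $B_\lambda(Y)$ for all $\lambda<d$.

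Sending $Y$ to infinity along the boundary gives the symmetry and the monotonicity. Differentiating at the sphere gives $(X-Y)\cdot\nabla\log U(X)\ge-\alpha$ for $|X-Y|<d$. Therefore
\begin{equation}\label{eq:grad}
|\nabla\log U|\le\frac{2\alpha}{X_n}\quad\text{in }\R^n_+,\qquad
|\nabla_{X'}\log U|\le\frac{2\alpha}{|X|}\quad\text{on }\partial\R^n_+\setminus\{0\}.
\end{equation}

For $K=0$ the upper bound is in \cite{CJSX}; see \cite[(1.3)]{JLX}. Let $K\ne0$, and suppose that $|Y_j|^\alpha U(Y_j)\to\infty$. Rescale $U$ at a maximum point of $(|Y_j|/2-|X-Y_j|)_+^\alpha U(X)$. A subsequence converges to a positive solution of the same problem, without singularity, on $\R^n$ or on a closed half-space. By \eqref{eq:grad} the limit is constant in the first case, which is impossible since $K\neq0$. In the second case it is constant on the boundary, contrary to \eqref{eq:bubble}.
\end{proof}

The next argument is the usual Pohozaev criterion for removability; compare \cite{KMPS}.

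\begin{lemma}\label{lem:lower}
A positive bounded solution $v$ of \eqref{eq:cyl} with $\inf v=0$ is an axial bubble.
\end{lemma}

\begin{proof}
By the Harnack inequality, $v$ is comparable to $\bar v(t)=\int v\dd m$ on each cylinder of unit length. Some translates of $v$ therefore tend to zero in $C^1_{\rm loc}$, and $\cH(v)=0$. Integration of \eqref{eq:cyl} gives
\begin{equation}\label{eq:mean}
\bar v''=\bigl(\alpha^2+O(\bar v^{1/\alpha})\bigr)\bar v .
\end{equation}
Suppose that $\bar v'(t_j)=0$ and $\bar v(t_j)\to0$. A subsequence of $v(t_j+\cdot)/\bar v(t_j)$ converges in $C^1_{\rm loc}$ to a positive solution of $h_{tt}+\Delta_Sh=\alpha^2h$ with zero Neumann data. By reflection and B\^ocher's theorem, $h$ is a multiple of $\cosh\alpha t$. Then $\cH(v)/\bar v(t_j)^2$ has a negative limit, a contradiction.

Thus $\bar v$ has no small critical values, and it tends to zero at one end. Reversing $t$, we may assume that this end is $+\infty$. By \eqref{eq:mean} and comparison, $\bar v=O(e^{-\alpha t/2})$. The error in the coefficient of \eqref{eq:mean} is then integrable, so $\bar v=O(e^{-\alpha t})$. Hence $U$ is bounded near $0$.
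\end{proof}

We call a solution of \eqref{eq:cyl} a \emph{profile} if $0<\inf v\le\sup v<\infty$. The translates of a profile are precompact in $C^\infty_{\rm loc}$, and their limits are profiles. In maximum principle arguments we may therefore assume that extrema are attained.

\subsection{Pointwise estimates}

For a profile $v$ put
\[
\phi=v^{-1/\alpha},\qquad r(t)=\frac1{\phi(t,0)},\qquad \eps=cr,\qquad \vartheta=\frac1{1+\eps x}.
\]
Then \eqref{eq:cyl} reads
\begin{equation}\label{eq:phi}
\phi(\phi_{tt}+\Delta_S\phi)+\alpha\phi^2=\beta(\phi_t^2+\phi_\theta^2+K),\qquad \phi_x(t,0)=c.
\end{equation}
For $K=0$, estimate \eqref{eq:trace} below is \cite[Proposition~2.2]{JLX}. To include $K<0$ we use an auxiliary function of Obata's type \cite{Obata}.

\begin{proposition}\label{prop:pointwise}
Every profile satisfies $r\le1$ and, with $s=\sqrt{1-r^2}$,
\begin{gather}
|r'|\le rs,\label{eq:trace}\\
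0\le\phi_x\le c,\qquad r\vartheta\le\phi^{-1}\le r.\label{eq:pinch}
\end{gather}
In particular $v\le1$. If $K<0$, then also
\begin{equation}\label{eq:barrier}
|K|\phi^{-2}\le\eps^2\vartheta^2+\tfrac12(1-\vartheta^3)-r^2\vartheta^3.
\end{equation}
\end{proposition}

\begin{proof}
Give the strip $0<\theta\le\pi/2$ the hyperbolic metric $g=(\mathrm dt^2+\mathrm d\theta^2)/\sin^2\theta$. Its boundary is a geodesic with arclength $t$ and inward unit normal $\nu$. With derivatives taken in this metric, set
\[
\sigma=\frac\phi{\sin\theta},\qquad M=\nabla^2\sigma-\sigma g,\qquad P=\frac{|\nabla\sigma|^2-\sigma^2+K}{\sigma}.
\]
Then
\begin{equation}\label{eq:P}
\sigma P=\phi_t^2+\phi_\theta^2+2x\phi\phi_x-\phi^2+K,
\end{equation}
so $P$ is bounded and $P=O(\theta)$. Equation \eqref{eq:phi} says that $\operatorname{tr}M=\beta P$ and $\sigma_\nu=c$. Since the curvature is $-1$, we have $\operatorname{div}M=\nabla\operatorname{tr}M$. Hence
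\[
\sigma\nabla P=(2M-P)\nabla\sigma,\qquad
\sigma\Delta P-(n-2)\nabla\sigma\cdot\nabla P=2|M|^2-\beta P^2+(n-2)\sigma P.
\]
The last expression is positive where $P>0$, because $2|M|^2\ge\beta^2P^2$. A positive maximum of $P$ must therefore lie on the boundary, where $M_{t\nu}=0$. At such a point, either $\sigma_t\ne0$ and $2M_{tt}=P$, or $\sigma_t=0$ and
\[
0\ge\sigma P_{tt}=(2M_{tt}-P)(M_{tt}+\sigma).
\]
In both cases $2M_{tt}\le P$. Thus $\sigma P_\nu=c(2M_{\nu\nu}-P)\ge c(n-2)P\ge0$, contrary to Hopf's lemma. So $P\le0$. At $x=0$ this says $\phi_t^2\le\phi^2-1$, which gives $r\le1$ and \eqref{eq:trace}.

Differentiating \eqref{eq:phi} and using \eqref{eq:P}, we find that $f=\phi_x$ solves
\[
f_{tt}+(1-x^2)f_{xx}-(n+1)xf_x-\frac n\phi(\phi_tf_t+\phi_\theta f_\theta)+\frac{\beta\sigma P}{\phi^2}f=0,\qquad f(t,0)=c.
\]
The first three terms form the Laplacian of $\R\times\mathbb S^{n+1}_+$. Since $P\le0$, the strong maximum principle gives $0\le f\le c$. Integration in $x$ completes \eqref{eq:pinch}.

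Now let $K<0$. At $x=0$ we have $\phi_{xx}\le0$, so $v_{xx}\ge\alpha\beta c^2v^{1+2/\alpha}$ and $v_{tt}\le\alpha^2v$ there. The operator $\mathcal L=-\partial_t^2-\Delta_S+\alpha^2+B|K|\phi^{-2}$ satisfies $\mathcal Lv_{tt}\le0\le\mathcal Lv$ by \eqref{eq:cyl}. Hence $v_{tt}\le\alpha^2v$ everywhere. Consequently, on each slice, $R=|K|^{1/2}/\phi$ satisfies
\[
\Delta_SR^\alpha\ge\alpha\beta R^{\alpha+2},\qquad R(0)^2=j^2:=\eps^2-r^2.
\]
If $j^2\le\frac12$, then \eqref{eq:barrier} follows from $R\le j$ and $\vartheta^2\ge\vartheta^3$. Otherwise put
\[
j_1=\sqrt{j^2-\tfrac12},\qquad Z=\frac{j_1}{1+j_1x},\qquad \hat R=\sqrt{Z^2+\tfrac12}.
\]
With $y=Z^2/\hat R^2\in[0,1]$ and $\xi=xZ\in[0,1]$, the identity $Z_x=-Z^2$ gives
\[
\beta\hat R^2-\frac{\Delta_S\hat R^\alpha}{\alpha\hat R^\alpha}
=\frac{\alpha(1+y+y^2)+(1-y)(1+2y)}2+\xi^2\bigl((\alpha-2)y^2+3y\bigr)-(2\alpha+1)\xi y.
\]
The coefficient of $\alpha$ on the right is at least $(1-3y+3y^2)/2>0$. At $\alpha=\frac12$ the right side is at least $\frac34+\frac32\xi^2y^2-2\xi y>0$. Thus $\hat R^\alpha$ is a supersolution with the same boundary value as $R^\alpha$, and $R\le\hat R$. Finally,
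\[
\eps^2\vartheta^2-Z^2=\int_{j_1}^{\eps}\frac{2a\dd a}{(1+ax)^3}\ge\bigl(r^2+\tfrac12\bigr)\vartheta^3,
\]
which proves \eqref{eq:barrier}.
\end{proof}

\subsection{Robin eigenvalues}

For $b\ge0$ consider the form
\[
Q_b(f)=\int(f_\theta^2+\alpha^2f^2)\dd m-bf(0)^2
\]
on axial functions. Write its first two eigenvalues as $\alpha^2-\delta$ and $\beta^2+\gamma$. Let $e_b$ be the positive first eigenfunction with $\|e_b\|=1$. The bounds \eqref{eq:robin2} below are contained in \cite[Lemmas~2.5 and A.1]{JLX} and their proofs; we include a direct argument.

\begin{lemma}\label{lem:robin}
We have $\delta\ge0$, $\gamma>0$, and
\begin{gather}
\gamma\ge(n+1)\Bigl(1-\frac b{\sqrt n}\Bigr),\qquad n^2-(\gamma-1)^2\le2\sqrt n\,b\gamma,\qquad \delta+\gamma\ge n+\frac13,\label{eq:robin1}\\
0\le b\,\partial_b\delta\le2\delta,\qquad b\|\partial_be_b\|\le\frac\delta{\delta+n-1},\label{eq:robin2}\\
\delta<b^2+\frac{n-1}2,\qquad 2b\Bigl(1-\frac{b^2}{\beta^2}\Bigr)\int xe_b^2\dd m\le1.\label{eq:robin3}
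\end{gather}
\end{lemma}

\begin{proof}
The first Dirichlet and the second axial Neumann eigenvalue of the hemisphere are $n-1$ and $2n$. Thus
\begin{equation}\label{eq:DN}
Q_0(f)\ge\beta^2\|f\|^2\ \text{ if }f(0)=0,\qquad
Q_0(g)\ge(\beta^2+n+1)\|g\|^2\ \text{ if }g\perp1,
\end{equation}
and $0\le\gamma\le n+1$ by min-max. Let $|m|=\int\mathrm dm$ and $k=b/|m|$. Testing with $1$ gives $k\le\delta$. Also $\frac1{n-1}=\int x\dd m\le|m|/\sqrt n$, so $k\le(n-1)b/\sqrt n$.

For $g\perp1$, the first inequality in \eqref{eq:DN}, applied to $g-g(0)$, gives
\[
Q_0(g)-\beta^2\|g\|^2\ge(n-1)|m|g(0)^2.
\]
Normalize the second eigenfunction by $f(0)=1$, and let $g$ be $f$ minus its mean. Integrating the eigenvalue equation gives $g(0)=1+k/(n-1+\gamma)$. Testing it with $g$ gives
\[
bg(0)=Q_0(g)-(\beta^2+\gamma)\|g\|^2\ge\Bigl(1-\frac\gamma{n+1}\Bigr)(n-1)|m|g(0)^2.
\]
As $g(0)\ge1$, the first bound in \eqref{eq:robin1} follows. Inserting the value of $g(0)$, we get
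\[
(n-1)\bigl(n^2-(\gamma-1)^2\bigr)\le2nk\gamma.
\]
This gives $\gamma>0$, the second bound in \eqref{eq:robin1}, and
\[
\delta+\gamma\ge\frac{n+1}{2n}\Bigl(\gamma+\frac{(n-1)^2}\gamma\Bigr)+\frac{n-1}n\ge n+1-\frac2n\ge n+\frac13.
\]

Write $e=e_b$, so that $\Delta_Se=\delta e$. The function $e_\theta/e$ is nonnegative and vanishes at $\theta=0$, and its derivative is at most $\delta-(e_\theta/e)^2$. Hence $e_\theta^2\le\delta e^2$, and
\[
b\,\partial_b\delta=be(0)^2=\delta+\int e_\theta^2\dd m\le2\delta.
\]
Let $\dot e=\partial_be$, which is orthogonal to $e$, and put $a=\dot e(0)/e(0)$. The differentiated eigenvalue equation and \eqref{eq:DN} give
\[
ae(0)^2=Q_b(\dot e-ae)-(\alpha^2-\delta)\|\dot e-ae\|^2\ge(\delta+n-1)(\|\dot e\|^2+a^2).
\]
Thus $2(\delta+n-1)\|\dot e\|\le e(0)^2$, which completes \eqref{eq:robin2}.

Now let $a=(n-1)/2$ and $\psi=\exp(-bx+ax^2/2)$. Then
\[
\Delta_S\psi/\psi=b^2+a-x^2\bigl(a^2+a+(b-ax)^2\bigr).
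\]
This is strictly decreasing in $x$, since $(b-ax)(b-2ax)\ge-a^2/4$. The Wronskian $(1-x^2)^{a}(e\psi_x-\psi e_x)$ vanishes at both endpoints, and its derivative has the sign of $\Delta_S\psi/\psi-\delta$. It follows that $\delta<b^2+a$ and $-e_x/e\ge b-ax$. Integrating $(x(1-x^2)^ae^2)_x$, we obtain
\[
1\ge\int\bigl(2bx(1-x^2)+x^2+(n-1)x^4\bigr)e^2\dd m.
\]
Since $2bx(x^2-b^2/\beta^2)\le\beta x^4\le(n-1)x^4$, this proves \eqref{eq:robin3}.
\end{proof}

\subsection{The principal direction}

The linearization of \eqref{eq:cyl} at a profile is
\[
Lh=h_{tt}+\Delta_Sh-\alpha^2h+BK\phi^{-2}h,\qquad -h_x=\beta\eps h\ \text{ at }x=0.
\]
Whenever we write $Lh$, the function $h$ is axial and satisfies this boundary condition. Thus $L=\partial_t^2-A(t)$, where $A(t)$ has the form
\[
Q(f)=Q_{\beta\eps}(f)-BK\int\phi^{-2}f^2\dd m.
\]
The next proposition is the quantitative part of the proof. Functions of $r$ are evaluated at $r(t)$, and primes denote $t$-derivatives.

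\begin{proposition}\label{prop:frame}
Fix $n$ and $c$. There are continuous functions $\omega>0$, $\mu>0$, $\varrho\ge0$, $\Lambda$, $\lambda$, $\lambda^+$ of $r\in[0,1]$, an $H^1$-valued function $e$ of $r$ with $\|e\|=1$, and a constant $c_0>0$, with the following properties. The functions $e$ and $\omega$ are Lipschitz, either $\varrho=0$ or $\omega$ is constant, and
\[
N:=\lambda+\omega^2+2\mu\omega>0,\qquad \Gamma:=\Lambda-\mu^2-\varrho^2/N>0.
\]
For every profile, all $z\perp e$ and all $\xi\in\R$,
\begin{equation}\label{eq:frame1}
Q(z+\xi e)\ge\Lambda\|z\|^2-2\varrho|\xi|\|z\|+\lambda\xi^2,\qquad Q(e)\le\lambda^+,
\end{equation}
and, for almost every $t$,
\begin{equation}\label{eq:frame2}
2\mu\omega-\omega^2-\lambda^+\ge\|e'\|^2\Bigl(1+\frac{(\omega+\mu)^2}\Gamma\Bigr)+\frac{\omega'^2}N+c_0.
\end{equation}
\end{proposition}

In each case below we bound $\|e'\|$ and $|\omega'|$ by continuous functions of $r$ on a closed subset of $[0,1]$. It therefore suffices to prove \eqref{eq:frame2} for these bounds, with strict inequality and $c_0=0$.

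\begin{proof}[Proof for $K\ge0$]
Use Lemma~\ref{lem:robin} with $b=\beta\eps$. Put $V=BKr^2=B(r^2-\eps^2)$ and
\[
e=e_b,\qquad\varrho=0,\qquad\lambda=\alpha^2-\delta-V,\qquad\Lambda=\beta^2+\gamma-V,\qquad\lambda^+=\lambda+(\beta+1)r^2.
\]
By \eqref{eq:pinch}, $0\le V-BK\phi^{-2}\le2V\eps x$. Since $V\le Br^2(1-\eps^2)$, \eqref{eq:frame1} follows from \eqref{eq:robin3}.

Set $g=\Lambda-\lambda=n-1+\delta+\gamma$ and $\tau=\lambda+4\beta-\frac32$. Lemma~\ref{lem:robin} and \eqref{eq:trace} give
\begin{gather}
g\ge4\beta-\tfrac23,\qquad \tau=Bs^2+B\eps^2+\tfrac{n-1}2-\delta>Bs^2,\label{eq:gtau}\\
\Lambda\ge\beta+1-\tfrac12(n+1)\sqrt n\,\eps+B\eps^2\ge\beta+1-\frac{(n+1)^2}{4(n+2)}\ge\frac\beta2+\frac{19}{20},\label{eq:Lambda}\\
\|e'\|\le\frac{s\delta}{\delta+n-1},\qquad|\lambda'|\le2s(\delta+V)=2s(\alpha^2-\lambda).\label{eq:rot}
\end{gather}
Choose
\[
\omega^2=\max\{\lambda+2\beta,\ 3\beta-\tfrac32\},\qquad 2\mu\omega=\omega^2+\lambda+2\beta.
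\]
The left side of \eqref{eq:frame2} is then $2\beta-(\beta+1)r^2=\alpha+(\beta+1)s^2$.

\emph{Case 1: $\tau\ge5\beta-3$.} Here $\lambda\ge0$, $\mu=\omega$, $\omega^2=\lambda+2\beta$ and $N=4\lambda+6\beta\ge\tau$. Moreover $\Gamma=\delta+\gamma-1\ge\frac7{10}(\delta+\gamma)$ and $\omega^2+\delta\le\beta^2+1$. Using $(\delta+n-1)^2\ge4(n-1)\delta$, we get
\[
\|e'\|^2\Bigl(1+\frac{4\omega^2}\Gamma\Bigr)\le\frac{s^2}{n-1}\Bigl(\frac\delta4+\frac{10}7\omega^2\Bigr)
\le\frac{10(\beta^2+1)}{7(2\beta-1)}s^2\le(\beta+1)s^2,
\]
because $\beta\ge\frac32$. Also $\omega'^2/N\le s^2\alpha^4/(\omega^2N)\le\alpha^4/(2\beta B)<\alpha$. This proves \eqref{eq:frame2}.

\emph{Case 2: $\tau\le5\beta-3$.} Here $\omega'=0$ almost everywhere, $N=2\tau$, $\mu=(\tau+\beta)/(2\omega)$, and
\[
\Gamma=g+\lambda-\mu^2=g-2\beta-\frac{(5\beta-3-\tau)^2}{12\beta-6},\qquad \Gamma+(\omega+\mu)^2=g+2\tau.
\]
By \eqref{eq:rot}, $\|e'\|\le s(1-\frac{n-1}g)$. Since $\beta+1<2\beta$, it suffices to prove
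\[
\Psi(g,\tau):=2\beta\Gamma-\Bigl(1-\frac{n-1}g\Bigr)^2(g+2\tau)>0,
\]
which also gives $\Gamma>0$. For $g\ge n-1$, the inequality $4\tau\le10(n-1)$ yields $\partial_g\Psi\ge2\beta-1-\frac{40}{27}>0$. We may thus replace $g$ by a lower bound. We will also use that $\mu^2\le9\beta/32$ when $\tau\le\beta/2$.

If $\tau\ge\beta/2$, take $g=4\beta-\frac23$. Then $1-\frac{n-1}g\le\frac58$, so $\Psi\ge2\beta\Gamma-\frac25(g+2\tau)$. This lower bound is concave in $\tau$. At $\tau=5\beta-3$ it equals $4\beta^2-\frac{104}{15}\beta+\frac83>0$. At $\tau=\beta/2$ it is positive, since there $\Gamma\ge\frac7{32}\beta+\frac56>1$ and $g+2\tau<5\beta$.

If $\tau\le\beta/2$, use \eqref{eq:Lambda} and take $g=\frac\beta2+\frac{19}{20}-\lambda=\frac92\beta-\frac{11}{20}-\tau$. Then
\[
\Gamma\ge\frac{7\beta}{32}+\frac{19}{20}>\frac54,\qquad\Bigl(1-\frac{n-1}g\Bigr)^2\le\Bigl(\frac{21}{31}\Bigr)^2<\frac12,\qquad g+2\tau<5\beta.
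\]
Again $\Psi>0$.
\end{proof}

\begin{proof}[Proof for $K<0$]
Take $e=\vartheta^\beta/\|\vartheta^\beta\|$ and $\omega=\beta$. Put $\eta=1-\vartheta$, and let $\E$ denote the mean with respect to $e^2\mathrm dm$. The density of $m$ is nonincreasing, so $\int(x\eta^k\vartheta^n)_x\dd m\ge0$. For $k=0,1$ this gives
\begin{equation}\label{eq:moments}
\E\eta\le\frac1n,\qquad\E\eta^2\le\frac{2\,\E\eta}{n+1},\qquad\text{and hence}\qquad\operatorname{Var}\eta\le\frac1{(n+1)^2}.
\end{equation}
Since $e'=-\beta(r'/r)(\eta-\E\eta)e$, we have $\|e'\|\le s\beta/(n+1)$. The density of $e^2\mathrm dm$ is also nonincreasing, so $\E\vartheta^2\ge\int_0^1\vartheta^2\dd x=(1+\eps)^{-1}$ and $\E\vartheta^3\ge(1+\eps)^{-2}$. Set
\[
\ell=\frac{Br^2}{(1+\eps)^2}.
\]

By \eqref{eq:pinch},
\[
Q(f)\ge Q^0(f):=Q_{\beta\eps}(f)+B(\eps^2-r^2)\int\vartheta^2f^2\dd m.
\]
The function $e$ satisfies the Robin condition, and the operator of $Q^0$ maps it to $\cU e$, where
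\[
\cU=\cU_0-Br^2\vartheta^2,\qquad\cU_0=\alpha^2-\beta(n-1)\eta+B\eta^2=1-3\beta\vartheta+B\vartheta^2.
\]
In particular $1-3\beta\le\E\cU\le\alpha^2-\ell$, by \eqref{eq:moments}. We also have the identity
\[
\cU_0+\tfrac B2(1-\vartheta^3)=\alpha^2+\tfrac12(5-\beta)\beta\eta-\tfrac B2\eta^2\vartheta.
\]
Together with \eqref{eq:barrier} and \eqref{eq:moments}, it gives
\[
Q(e)\le\lambda^+:=\alpha^2+\tfrac14(5-\beta)_+-\ell.
\]

\emph{Case 1: $n=3$.} We have $Q^0(ef)=\E(f_\theta^2+\cU f^2)$ and $\cU=s^2\cU_0+r^2(1-3\beta\vartheta)\ge3s^2-\frac72$. We claim that $\E f_\theta^2\ge6\operatorname{Var}f$. Let $f$ be a nonconstant eigenfunction of this weighted Neumann problem, with eigenvalue $k$. Then $w=(1-x^2)\vartheta^{3/2}f_x$ vanishes at $0$ and $1$, and
\[
-w_{xx}+\tfrac34\eps^2\vartheta^2w=\frac{kw}{1-x^2}.
\]
The positive function $x(1-x^2)$ solves $-w_{xx}=6w/(1-x^2)$, so $k\ge6$, as claimed. Hence \eqref{eq:frame1} holds with $\varrho=0$, $\Lambda=\frac52+3s^2$ and $\lambda=-\frac72$. Take $\mu=\frac32$. Then $N=\frac{13}4$ and $\Gamma=\frac14+3s^2$. The left side of \eqref{eq:frame2} is at least $\frac98$, while $\|e'\|^2(1+9/\Gamma)\le\frac9{16}$.

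\emph{Case 2: $n\ge4$.} With $b=\beta\eps$ in Lemma~\ref{lem:robin}, we first show that
\begin{equation}\label{eq:gain}
\gamma+\frac{B\eps^2}{(1+\eps)^2}\ge\frac{3n}5.
\end{equation}
We may assume that $u=\gamma/n<\frac35$. Put $y=1/(\sqrt n\,\eps)$. By \eqref{eq:robin1},
\[
y\le\frac u{1-(u-1/n)^2},\qquad\text{and}\qquad
\frac{B\eps^2}{n(1+\eps)^2}=\frac{n+2}{4(1+\sqrt n\,y)^2}\ge\frac1{4(y+\frac9{20})^2}.
\]
If $u\ge\frac12$, then $y<1$ and the last term exceeds $\frac1{10}$. If $u\le\frac12$, then $u\ge\frac34y$, and the arithmetic--geometric mean inequality gives
\[
\frac{3y}4+\frac1{4(y+\frac9{20})^2}\ge3\Bigl(\frac9{256}\Bigr)^{1/3}-\frac{27}{80}>\frac35.
\]
This proves \eqref{eq:gain}.

Let $\ell_0=\min\{\ell,\frac65\beta\}$ and $\lambda_*=\beta^2+\frac65\beta-\ell_0$. The second eigenvalue of $Q^0$ is at least $\beta^2+\gamma+B(\eps^2-r^2)(1+\eps)^{-2}$. By \eqref{eq:gain} and $\eps\ge r$, it is at least $\lambda_*$. So $Q^0-\lambda_*$ has at most one negative direction. Its value at $e$ is $\E\cU-\lambda_*\le1-\frac{16}5\beta<0$. The reverse Cauchy--Schwarz inequality, as in Temple's eigenvalue bound, gives
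\[
Q^0(z)\ge\lambda_*\|z\|^2-\frac{\langle\cU e,z\rangle^2}{\frac{16}5\beta-1}\qquad(z\perp e).
\]
Since $-\beta(n-1)\le\mathrm d\cU/\mathrm d\eta\le3\beta$, \eqref{eq:moments} implies
\[
|\langle\cU e,z\rangle|\le\frac{\beta(n-1)}{n+1}\|z\|\le\varrho\|z\|,\qquad\varrho:=\beta-\tfrac45.
\]
Thus \eqref{eq:frame1} holds with $\lambda=1-3\beta$ and $\Lambda=\lambda_*-\frac13(\beta-1)$, because $3\varrho^2\le(\beta-1)(\frac{16}5\beta-1)$ for $\beta\ge2$.

Take $\mu=\beta-\ell_0/(2\beta)$. Then $N\ge3\beta^2-\frac{21}5\beta+1\ge3\varrho^2$, and
\[
\Gamma\ge\frac{6\beta}5-\frac9{25}-\frac{\beta-1}3-\frac13>\frac45\Bigl(\beta-\frac25\Bigr).
\]
On the other hand,
\[
2\mu\omega-\omega^2-\lambda^+-\|e'\|^2\ge2\beta-2\ge\frac54\Bigl(\beta-\frac25\Bigr),\qquad
(\omega+\mu)\|e'\|\le\frac{2\beta^2}{2\beta+1}\le\beta-\frac25.
\]
These three bounds give \eqref{eq:frame2}.
\end{proof}

\subsection{Weighted solutions of the linearized equation}

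For a profile $v$ put $I(t)=\int_0^t\mu$. Let $\mathcal C_v$ be the space of solutions of $Lh=0$ with $\int_\R e^{-2|I|}\|h\|^2\dd t<\infty$. It contains all solutions of polynomial growth, and in particular $v_t$. The Wronskian $\Omega(f,h)=\langle f,h_t\rangle-\langle f_t,h\rangle$ satisfies
\begin{equation}\label{eq:Omega}
\mathrm d\cH_v[h]=\Omega(v_t,h),\qquad\Omega(v_t,h)'=\langle v_t,Lh\rangle.
\end{equation}

\begin{proposition}\label{prop:linear}
There is $C=C(n,c)$ such that, for every profile $v$ and every $h\in\mathcal C_v$,
\begin{equation}\label{eq:obs}
\int_\R e^{-2|I|}\bigl(\|h\|^2+\|h_t\|^2\bigr)\dd t\le C\bigl(\langle e,h\rangle^2+\langle e,h_t\rangle^2\bigr)\big|_{t=0}.
\end{equation}
If $v$ is nonstationary, $h\in\mathcal C_v$ and $\Omega(v_t,h)=0$, then $h$ is a multiple of $v_t$.
\end{proposition}

\begin{proof}
Let $h$ be smooth and satisfy the boundary condition. Write $h=qe+z$ and $h_t=pe+y$ with $z,y\perp e$, and put
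\[
\xi_\pm=\tfrac12(q\pm p/\omega),\qquad F=\langle h,h_t\rangle-2\omega\xi_+^2.
\]
We have $\langle h,h_t\rangle'=\|h_t\|^2+Q(h)+\langle Lh,h\rangle$ and
\[
(2\omega\xi_+)'=\langle e',y+\omega z\rangle+Q(e,h)+\omega p+\omega'q+\langle Lh,e\rangle.
\]
Using $h-\xi_+e=z+\xi_-e$, we obtain
\begin{align*}
F'-2\mu F={}&\|y-\mu z-\xi_+e'\|^2+Q(z+\xi_-e)-\mu^2\|z\|^2+(\omega^2+2\mu\omega)\xi_-^2\\
&+\bigl(2\mu\omega-\omega^2-Q(e)-\|e'\|^2\bigr)\xi_+^2-2(\omega+\mu)\xi_+\langle e',z\rangle\\
&-2\omega'\xi_+\xi_-+\langle Lh,h-2\xi_+e\rangle.
\end{align*}
Insert \eqref{eq:frame1} and complete squares, first in $\xi_-$ and then in $\|z\|$. By \eqref{eq:frame2},
\begin{equation}\label{eq:lyap}
(e^{-2I}F)'\ge e^{-2I}\Bigl(C^{-1}\bigl(\|h\|^2+\|h_t\|^2\bigr)-C\|Lh\|^2\Bigr).
\end{equation}

For $h\in\mathcal C_v$, local elliptic estimates show that $e^{-2|I|}\|h_t\|^2$ is integrable. Integrate \eqref{eq:lyap} over $(0,\infty)$, do the same for $v(-t)$ and $h(-t)$, and add. The two values of $-F(0)$ sum to $(p^2+\omega^2q^2)/\omega$, which proves \eqref{eq:obs}. In particular $\dim\mathcal C_v\le2$.

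For the last assertion we follow \cite[Proposition~2.11]{JLX}. For compactly supported $h$, \eqref{eq:lyap} and its time reversal give
\[
\int e^{\pm2I}\|h\|^2\dd t\le C\int e^{\pm2I}\|Lh\|^2\dd t.
\]
Choose $0\le\chi\in C_c^\infty(\R)$ with $\chi v_t\not\equiv0$. Since $L$ is formally self-adjoint, duality yields solutions of
\[
LY_\pm=\chi v_t,\qquad\int e^{\mp2I}\|Y_\pm\|^2\dd t<\infty.
\]
They are smooth and satisfy the boundary condition, by regularity for the Robin problem \cite{LM}. Moreover $Y_\pm$ and their derivatives tend to zero as $t\to\mp\infty$. Thus $Y=Y_+-Y_-\in\mathcal C_v$, and \eqref{eq:Omega} gives $\Omega(v_t,Y)=\int\chi\|v_t\|^2\dd t>0$. The kernel of $\Omega(v_t,\cdot)$ on $\mathcal C_v$ is therefore spanned by $v_t$.
\end{proof}

\section{Energy levels and the Fowler family}\label{sec:global}

Let $\cS(c,H)$ be the set of profiles with parameter $c$ and energy $H$, with the topology of $C^\infty_{\rm loc}$. The bound $v\le1$, elliptic estimates and Lemma~\ref{lem:lower} have two consequences. First, $\cH$ is bounded on profiles for each $c$. Second, if $(c_j,H_j)\to(c,H)$ with $H\ne0$, then any $v_j\in\cS(c_j,H_j)$ have a subsequence converging to an element of $\cS(c,H)$. We refer to the latter fact as compactness.

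\subsection{The stationary solution}

\begin{lemma}\label{lem:stationary}
For each $c\ge0$ there is exactly one stationary profile $v_c$. It depends continuously on $c$, and $H_c=\cH(v_c)<0$. The operator $A$ at $v_c$ has one negative eigenvalue $-\kappa_c^2$, and all its other eigenvalues exceed $\mu^2$. The profile $v_c$ is isolated in $\cS(c,H_c)$.
\end{lemma}

\begin{proof}
Let $v$ be a stationary profile. By \eqref{eq:frame1}, the second eigenvalue of $A$ is at least $\Lambda>\mu^2$. Put $\zeta=\phi-x\phi_x$ and $\psi=\alpha\phi^{-\beta}\zeta\sin\theta$. Then $\partial_1U=-|X|^{-\beta}\psi X_1/|X'|$, so $\zeta\ge0$ by Lemma~\ref{lem:symmetry}. Since $\partial_1U$ solves the linearization of \eqref{eq:half},
\[
Q(\psi)=\int\Bigl(1-\frac{n-2}{\sin^2\theta}\Bigr)\psi^2\dd m<0.
\]
This proves the spectral assertion, and shows that $A$ is invertible. By \eqref{eq:mean}, stationary profiles are bounded away from zero, locally uniformly in $c$. The implicit function theorem and elliptic estimates now show that their number is independent of $c$. For $c=0$ they are constant by \eqref{eq:pinch}, so there is exactly one.

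Let $W=\phi_\theta^2+\phi^2+K$. Testing \eqref{eq:cyl} with $v_c$ gives
\[
H_c=-\frac{\alpha^2}{2(n-1)}\int\phi^{-n}W\dd m.
\]
Equation \eqref{eq:phi} reads $\phi_{\theta\theta}+\phi+(n-2)\zeta=\beta W/\phi$. Hence $\beta W=(n-1)\phi\zeta\ge0$ at $\theta=0$, and
\[
(\phi^{-n}W)_\theta=-2(n-2)\phi^{-n}\phi_\theta\zeta\ge0.
\]
So $W\ge0$. Since $W=1+\phi^2$ at the equator, $H_c<0$.

Finally, let nonstationary profiles $v_j$, with $c$ fixed, converge to $v_c$. Define $d_j>0$ by
\[
d_j^2=\bigl(\langle e,\partial_tv_j\rangle^2+\langle e,\partial_t^2v_j\rangle^2\bigr)\big|_{t=0}.
\]
By \eqref{eq:obs}, a subsequence of $\partial_tv_j/d_j$ converges in $C^\infty_{\rm loc}$ to a nonzero $D\in\mathcal C_{v_c}$. The weight excludes every mode with eigenvalue above $\mu^2$. If $\psi_c$ denotes the first eigenfunction, we thus have
\begin{equation}\label{eq:D}
\partial_tv_j/d_j\to D=\psi_c\,(C_1\cos\kappa_ct+C_2\sin\kappa_ct)\not\equiv0.
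\end{equation}
Subtract the equations for $v_j$ and $v_c$ on the slice $t=0$. Since $A$ is invertible, $(v_j(0)-v_c)/d_j\to A^{-1}D_t(0)=-\kappa_c^{-2}D_t(0)$. Taylor's formula gives
\[
\frac{\cH(v_j)-H_c}{d_j^2}\to\frac12\bigl(\|D(0)\|^2+\kappa_c^{-2}\|D_t(0)\|^2\bigr)>0.
\]
Hence $v_c$ is isolated in its energy level.
\end{proof}

\subsection{A closing lemma}

Let $Z\subset\cS(c,H)$ be a nonempty compact translation-invariant set with $v_c\notin Z$, and let $(c_j,H_j)\to(c,H)$, $c_j\ge0$. We say that smooth functions $u_j$ \emph{approach} $Z$ if the $C^\infty_{\rm loc}$ distance from $u_j(\cdot+t_0)$ to $Z$ tends to zero uniformly in $t_0$.

\begin{proposition}\label{prop:closing}
\textup{(i)} Let $v\in Z$. Suppose that $v(\cdot+t_j^+)$ and $v(\cdot+t_j^-)$ have a common limit for some $t_j^\pm\to\pm\infty$. Then, for large $j$, there are periodic $v_j\in\cS(c_j,H_j)$ which approach $Z$ and converge to $v$.

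\textup{(ii)} Suppose that $Z$ is one periodic orbit. If $v_j,\tilde v_j\in\cS(c_j,H_j)$ approach $Z$, then $\tilde v_j$ is a translate of $v_j$ for large $j$.
\end{proposition}

\begin{proof}
We add two families of unknowns to \eqref{eq:cyl}, one to change the speed and one to change the energy. Fix a nonzero $0\le\chi\in C_c^\infty((0,\frac12))$ and write $\chi_k=\chi(\cdot-k)$. Let $u_j$ approach $Z$. For $\xi=(h,(a_k),(b_k))\in C^{2,1/2}\times\ell^\infty(\mathbb Z)\times\ell^\infty(\mathbb Z)$, with H\"older norms taken on the whole cylinder, put
\[
w=u_j+h,\qquad a=1+\sum_ka_k\chi_{k+1/2},\qquad b=\sum_kb_k\chi_k.
\]
Define $\cF_j(\xi)\in C^{0,1/2}\times C^{1,1/2}\times\ell^\infty\times\ell^\infty$ by the four components
\begin{gather*}
a(aw_t)_t+\Delta_Sw-\alpha^2w+\alpha\beta(1-c_j^2)w^{1+2/\alpha}-bw_t,\qquad
\bigl(w_x+\alpha c_jw^{1+1/\alpha}\bigr)\big|_{x=0},\\
\Bigl(\int\chi_k\langle h,\partial_tu_j\rangle\dd t\Bigr)_k,\qquad\bigl(E(k)-H_j\bigr)_k.
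\end{gather*}
Here $E(t)$ is the expression \eqref{eq:H} for $w$ and $c_j$, with $aw_t$ in place of the time derivative. We have $\cF_j(0)\to0$. For large $j$, the second derivatives of $\cF_j$ are uniformly bounded near $0$.

We claim that, for large $j$,
\begin{equation}\label{eq:inj}
\|\xi\|\le C\|D\cF_j(0)\xi\|.
\end{equation}
Otherwise there are $\xi_j$ of norm one whose images tend to zero. By Schauder estimates, the supremum norms of $\xi_j$ stay away from zero. After integer translations, a subsequence gives $v\in Z$ and a nonzero bounded solution $(h,(a_k),(b_k))$ of the linearized system at $v$. Let $\Theta$ be a primitive of $\sum a_k\chi_{k+1/2}$. Then $J=h+\Theta v_t$ grows at most linearly, and
\[
LJ=bv_t,\qquad\Omega(v_t,J)(k)=0\quad(k\in\mathbb Z).
\]
By \eqref{eq:Omega}, $b_k\int\chi_k\|v_t\|^2\dd t=0$. By \eqref{eq:obs}, $v_t$ does not vanish on any time interval, so $b_k=0$. Proposition~\ref{prop:linear} gives $J=C_0v_t$, that is, $h=(C_0-\Theta)v_t$. The function $\Theta$ is constant on each $[k,k+\frac12]$, and the third component of the system forces this constant to be $C_0$. Hence all $a_k$ vanish and $h=0$, a contradiction.

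This proves \eqref{eq:inj}. It follows that $\cF_j$ has at most one zero in a ball about $0$ whose radius is independent of $j$. We also note that $\int\chi\|v_t\|^2\dd t$ has a positive lower bound on $Z$.

(i) On $[t_j^+-1,t_j^+]$, interpolate with a fixed cutoff from $v$ to $v(\cdot-t_j^++t_j^-)$. Extend the resulting function on $[t_j^-,t_j^+]$ periodically. Rescale $t$ by a factor tending to $1$, so that the period becomes an integer $L_j$. We obtain functions $u_j$ which approach $Z$ and converge to $v$.

On $L_j$-periodic elements, $D\cF_j(0)$ is a Robin problem on a compact manifold with $2L_j$ additional unknowns and $2L_j$ additional equations. Its index is zero, so by \eqref{eq:inj} it has a uniformly bounded inverse. The contraction principle gives periodic zeros $\xi_j\to0$ of $\cF_j$. The first two equations imply $E'=b\|w_t\|^2$, and the fourth gives $E(k+1)=E(k)$. Thus $b=0$. In the time variable $\int_0^t\mathrm dt/a$, the function $w$ is the required solution.

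(ii) Take $u_j=u$, a fixed element of $Z$. We choose numbers $\tau_k$, depending on $j$, such that
\begin{equation}\label{eq:phase}
\int\chi_k\langle v_j(\cdot+\tau_k)-u,u_t\rangle\dd t=0,
\end{equation}
and such that $\tau_{k+1}-\tau_k$ and $\|v_j(\cdot+\tau_k)-u\|_{C^3([k-3,k+3])}$ are $o(1)$, uniformly in $k$.

To do so, suppose that $v_j(\cdot+\tau)$ is close to $u$ on $[k-2,k+2]$. The derivative of the left side of \eqref{eq:phase} with respect to the shift is close to $\int\chi_k\|u_t\|^2\dd t$. So a correction of $\tau$, bounded by a constant times the distance, achieves \eqref{eq:phase}. Since $v_j$ approaches $Z$, the corrected function is $o(1)$-close on $[k-3,k+3]$ to $u(\cdot+\tau')$ for a small $\tau'$, and \eqref{eq:phase} forces $\tau'=o(1)$. This bound does not depend on the error before the correction. We can therefore start at $k=0$ and continue in both directions.

Choose $a_k$ so that $\int_k^{k+1}\mathrm dt/a=1+\tau_{k+1}-\tau_k$, and put $w(t)=v_j(\tau_0+\int_0^t\mathrm dt/a)$. Then $(w-u,(a_k),0)$ is a zero of $\cF_j$ of norm $o(1)$. The same construction applies to $\tilde v_j$. The two zeros coincide for large $j$, which proves (ii).
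\end{proof}

\subsection{Classification of the energy levels}

\begin{proposition}\label{prop:levels}
The set $\cS(c,H)$ is empty for $H\notin[H_c,0)$, equals $\{v_c\}$ for $H=H_c$, and is one nonstationary periodic orbit for $H_c<H<0$.
\end{proposition}

\begin{proof}
Every nonempty compact invariant set contains a minimal one. The elements of a minimal set satisfy the hypothesis of Proposition~\ref{prop:closing}(i). We obtain the following persistence property:
\begin{quote}
If $\cS(c,H)$ contains a nonempty compact invariant set avoiding $v_c$, then $\cS(c',H')$ contains a periodic orbit for all $(c',H')$ near $(c,H)$.
\end{quote}

The set $\{c\ge0,\ H\ne0,H_c\}$ has three components: $H>0$, $H<H_c$, and $\mathcal R=\{H_c<H<0\}$. In each of them, nonemptiness of $\cS(c,H)$ is an open condition by persistence and a closed one by compactness. Since $\cH$ is bounded for each $c$, all levels in the first two components are empty.

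If $v\in\cS(c,0)$, the closure of its orbit is compact, and it avoids $v_c$ because $H_c<0$. Persistence would give profiles of positive energy, so $\cS(c,0)$ is empty. Likewise $\cS(c,H_c)\setminus\{v_c\}$ is compact by Lemma~\ref{lem:stationary}. It must be empty, since there are no profiles with energy below $H_c$.

For $c=0$, \eqref{eq:pinch} shows that profiles do not depend on $x$. They solve Fowler's equation
\[
v''-\alpha^2v+\alpha\beta v^{1+2/\alpha}=0,
\]
so $\cS(0,H)$ is one periodic orbit for $H_0<H<0$. It follows that every level in $\mathcal R$ is nonempty and contains a periodic orbit. Let $\mathcal O\subset\mathcal R$ be the set of parameters for which there is exactly one periodic orbit.

If $(c,H)\in\mathcal O$, this orbit $Z$ is the whole level. Indeed, apply Proposition~\ref{prop:closing}(i) with $(c_j,H_j)=(c,H)$. Every element of a minimal set is a limit of periodic profiles in the level, so $Z$ is the only minimal set. Hence, for any $v\in\cS(c,H)$, the limit sets of $v$ at $+\infty$ and $-\infty$ both contain $Z$. A second application of Proposition~\ref{prop:closing}(i) gives $v\in Z$.

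The set $\mathcal O$ is open in $\mathcal R$. If $(c_j,H_j)\to(c,H)\in\mathcal O$, all profiles in $\cS(c_j,H_j)$ approach $Z$ by compactness, and Proposition~\ref{prop:closing}(ii) applies. Its complement is also open. Two distinct periodic orbits are disjoint compact sets, so by Proposition~\ref{prop:closing}(i) they yield two distinct periodic orbits at all nearby parameters. Since $\mathcal R$ is connected, $\mathcal O=\mathcal R$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The description of the energy levels follows from Lemma~\ref{lem:lower} and Proposition~\ref{prop:levels}. For the remaining properties we follow the outline of \cite[Section~3]{JLX}.

Reflection in $t$ preserves each level. So $v_H(-t)=v_H(t+t_0)$ for some $t_0$, and a translate of $v_H$ is even. That translate is also even about $T/2$.

Rescale the period to one, and regard \eqref{eq:cyl} together with $\cH|_{t=0}=H$ as a system for $T$ and an even function in $C^{j,1/2}$, $j\ge2$. This system is real analytic, and its linearization has index zero. An element $(\dot T,h)$ of its kernel gives
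\[
J(t)=h(t/T)-(\dot T/T)\,t\,\partial_tv_H(t)\in\mathcal C_{v_H},\qquad\Omega(\partial_tv_H,J)=0.
\]
By Proposition~\ref{prop:linear}, the even function $J$ is a multiple of the odd function $\partial_tv_H$. So $J=0$, and then $\dot T=0$ and $h=0$. The implicit function theorem gives a real-analytic local family in $(c,H)$. Along it $T$ remains the least period. Otherwise a sequence of rescaled profiles with periods $1/k_i$, $k_i\ge2$, would converge to the given one, which would then be stationary or have a smaller period.

Consider the parameters in $\mathcal R$ for which one of the two even translates satisfies, for all $x\in[0,1]$,
\[
v_t<0\ \text{ for }0<t<T/2,\qquad v_{tt}(0,x)<0<v_{tt}(T/2,x).
\]
This set is open and contains the parameters with $c=0$. At a limit point in $\mathcal R$, the function $h=-v_t$ is nonnegative and nontrivial on $(0,T/2)\times\mathbb S^{n-1}_+$. There it satisfies $(-\partial_t^2-\Delta_S+C^2)h\ge0$ for large $C$, and $-h_x\ge0$ at $x=0$. The strong maximum principle and Hopf's lemma give $h>0$ up to the equator. Comparison with small multiples of $\sinh Ct$ and $\sinh C(T/2-t)$ gives the strict signs of $v_{tt}$. So the set is closed, and it equals $\mathcal R$.

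As $H\downarrow H_c$, compactness shows that $v_H\to v_c$. In \eqref{eq:D} the limit is odd, so it is a nonzero multiple of $\psi_c\sin\kappa_ct$. The function $\partial_tv_H$ vanishes at the multiples of $T/2$ and has one sign on $(0,T/2)$. Hence $T/2\to\pi/\kappa_c$.

As $H\uparrow0$, the inequality $\bar v_H''(0)\le0$ and \eqref{eq:mean} keep $\bar v_H(0)$ away from zero. Every limit of $v_H$ is thus a positive, bounded, even solution of energy zero, and so equals $(\cosh t+cx)^{-\alpha}$. This function is neither periodic nor stationary, so $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Lemma~\ref{lem:symmetry}, a solution which is not a bubble corresponds to a positive bounded solution of \eqref{eq:cyl}. Theorem~\ref{thm:main} then applies.
\end{proof}

\end{document}
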